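\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\e}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\ph}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sep}{\operatorname{sep}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{IFS-attractors with uncountably many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

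\begin{abstract}
We ask which compact metrizable spaces with uncountably many components are homeomorphic to attractors of iterated function systems. Call a component a dust component if it has a point whose every neighborhood contains uncountably many components. We prove that every compact metrizable space with infinitely many dust components is homeomorphic to an attractor of weak contractions. The converse holds for a class of spaces without arcs, and we obtain a complete classification of the hereditarily indecomposable compacta.

For strict contractions, we show that every $n$-dimensional compactum with uncountably many one-point components is homeomorphic to an attractor in $\R^{2n+1}$. We also construct an attractor in a Euclidean space whose components are all pseudo-arcs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \emph{IFS-attractor} is a compact metric space $X$ satisfying
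$$X=\bigcup_{f\in\F}f(X)$$
for a finite family $\F$ of contractions of $X$. A space homeomorphic to such an $X$ is a \emph{topological IFS-attractor}. If we allow weak contractions, that is, maps with $d(f(x),f(y))<d(x,y)$ for $x\ne y$, we get the wider class of \emph{topological fractals}. The basic problem is to recognize these two classes by their topology.

Most known results concern two extreme cases. Hata \cite{Hata} showed that a connected topological fractal is locally connected; see \cite{KV} for work on the converse. Nowak \cite{N} proved that an infinite countable compact space belongs to either class exactly when its Cantor--Bendixson height is a successor ordinal. Banakh, Nowak and Strobin \cite{BNS1} added that all uncountable zero-dimensional compacta belong to both classes.

Much less is known in between. Duvall and Husch \cite{DH} proved that a finite-dimensional compactum containing an open Cantor set is homeomorphic to an attractor in some Euclidean space. The main theorem of \cite{BNS2} replaces the Cantor set by any uncountable zero-dimensional open set. Both results need an open part of the space that is free of nondegenerate continua. As for necessary conditions, Hata's theorem cannot be applied to each component separately. It fails even for planar self-similar sets \cite{X}, although it holds for fractal squares \cite{LRX}.

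In this paper we consider spaces with uncountably many components. The following notion governs their behavior.

\begin{definition}
A point $x\in X$ is a \emph{dust point} if every neighborhood of $x$ contains uncountably many components of $X$. A \emph{dust component} is a component containing a dust point.
\end{definition}

We prove that \emph{every compactum with infinitely many dust components is a topological fractal} (Theorem~\ref{Tweak}). Nothing is assumed about the components themselves. Conversely, a topological fractal with uncountably many components and only finitely many dust components contains a nondegenerate continuum that can be covered by finitely many arbitrarily small continua (Theorem~\ref{Tneg}). This is a form of Hata's theorem for disconnected spaces.

Together, these theorems classify the topological fractals among the compacta that have uncountably many components and contain no such continuum. This covers, for instance, the case where all components are tree-like and contain no arcs. For hereditarily indecomposable compacta, which include the zero-dimensional ones, we get a classification with no assumption on the number of components: \emph{such a space is a topological fractal if and only if it is finite, or countable of successor height, or has infinitely many dust components.}

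For strict contractions we remove the openness assumption from \cite{DH,BNS2}. \emph{A compactum $X$ with uncountably many one-point components is a topological IFS-attractor if and only if it is finite-dimensional, and then it is homeomorphic to an attractor in $\R^{2\dim X+1}$} (Theorem~\ref{Tstrict}). For these spaces this answers the question from \cite{BNS2} whether every IFS-attractor is homeomorphic to one with a doubling metric. Infinitely many one-point components are not enough (Theorem~\ref{Tcook}). On the other hand, an IFS-attractor may consist entirely of pseudo-arcs (Theorem~\ref{Tpseudo}).

We do not classify all compacta. In particular, our criteria do not decide the case of a space that has finitely many dust components and whose components accumulate on a nondegenerate Peano continuum.

\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$ and denote the Cantor set by $\Delta$. A \emph{compactum} is a nonempty compact metrizable space, and a \emph{continuum} is a connected compactum, possibly a point. A \emph{Peano continuum} is a locally connected continuum. A \emph{point component} is a component with one element. For subsets of a metric space, $\dist(A,B)$ is the infimum of the distances between their points. A set is \emph{$\e$-connected} if any two of its points are joined in it by an $\e$-chain, that is, a finite sequence with steps at most $\e$. By $C(X)$ we denote the compact space of all continua in $X$ with the Hausdorff metric.

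For a family $\F$ of self-maps, $\F^n$ is the family of compositions of $n$ of its members. By \cite{BKNNS,MM}, a compactum $X$ is a topological fractal if and only if it is covered by the images of a finite family $\F$ of continuous self-maps such that
\begin{equation}\label{contr}
\lim_{n\to\infty}\ \max_{f\in\F^n}\diam f(X)=0 .
\end{equation}
Every finite family of weak contractions of $X$ satisfies (\ref{contr}).

We use the following classical facts about a compact metric space $X$; see \cite{E,Nad}.
\begin{itemize}
\item The points joined to a given component by $\e$-chains form a clopen set. As $\e\to0$, these sets form a neighborhood base of the component. There are only countably many clopen sets in $X$.
\item $X$ is a continuous image of $\Delta$. If $X$ has uncountably many components, then it maps continuously onto $\Delta$.
\item $X$ is zero-dimensional if and only if it contains no nondegenerate continuum. A finite union of zero-dimensional compacta is zero-dimensional.
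\item A Hausdorff limit of $\e_n$-connected compact sets, where $\e_n\to0$, is a continuum.
\item (Boundary bumping.) If $O$ is a proper open subset of a continuum $L$, then the closure of each component of $O$ meets $L\setminus O$.
\item (Sierpi\'nski.) A continuum is a Peano continuum if and only if, for every $\e>0$, it is a finite union of continua of diameter $<\e$. Peano continua are arcwise connected.
\end{itemize}

\begin{definition}
A set $A\subset X$ \emph{has property S in $X$} if for every $\e>0$ it is covered by finitely many continua in $X$ of diameter $<\e$. The compactum $X$ is \emph{strongly arcless} if no nondegenerate continuum has property S in $X$.
\end{definition}

Suppose that $X$ is \emph{hereditarily unicoherent}, which means that the intersection of any two continua in $X$ is connected. This holds when all components are tree-like. By Sierpi\'nski's theorem, a continuum with property S in $X$ is then a Peano continuum. So such an $X$ is strongly arcless exactly when it contains no arc. A compactum is \emph{hereditarily indecomposable} if any two of its subcontinua are disjoint or nested. Such compacta are hereditarily unicoherent and contain no arcs, so they are strongly arcless.

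We shall need two elementary lemmas. The first is well known; compare \cite{BK}.

\begin{lemma}\label{Lretr}
Every nonempty closed subset $G$ of a compact ultrametric space is a $1$-Lipschitz retract of it.
\end{lemma}

\begin{proof}
In each closed ball $B$ meeting $G$ choose a point $c(B)\in B\cap G$. Let $B_x$ be the closed ball about $x$ of radius $\dist(x,G)$, and put $r(x)=c(B_x)$. If $d(x,y)<\max(\dist(x,G),\dist(y,G))$, then $B_x=B_y$. Otherwise $r(x)$ and $r(y)$ both lie in the closed ball about $x$ of radius $d(x,y)$, whose diameter is at most $d(x,y)$.
\end{proof}

Let $a_v$ be distinct isolated points of a compact metric space $P$, and put $r_v=\dist(a_v,P\setminus\{a_v\})$. Let $Y_v$ be nonempty compact metric spaces with $\diam Y_v\le r_v$. Replace each $a_v$ by $Y_v$. The \emph{position} of a point of $Y_v$ is $a_v$, and every other point is its own position. Two points of the same $Y_v$ keep their distance, and any other two points get the distance between their positions. The result is a compact metric space, which we call a \emph{blow-up} of $P$.

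\begin{lemma}\label{Lblow}
Suppose that $P$ and all $Y_v$ have $\Lambda$-bi-Lipschitz embeddings into $\R^N$, where $\Lambda\ge1$, and that $\diam Y_v\le r_v/(4\Lambda^2)$. Then the blow-up has a $2\Lambda$-bi-Lipschitz embedding into $\R^N$.
\end{lemma}

\begin{proof}
Translate the image of $Y_v$ so that it contains the image of $a_v$. Consider two points whose positions are at distance $t>0$. The image of each is within $t/(4\Lambda)$ of the image of its position. So the distance between the two images lies between $t/(2\Lambda)$ and $2\Lambda t$.
\end{proof}

Finally, we recall an observation from \cite{BNS2}. If an IFS-attractor has a bi-Lipschitz embedding into $\R^N$, then its image is the attractor of a system of contractions of $\R^N$. Indeed, for large $n$ the maps of $\F^n$ become contractions of the image, and they extend to $\R^N$ by Kirszbraun's theorem.

\section{Spaces with finitely many dust components}

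\begin{theorem}\label{Tneg}
Let $X$ be a topological fractal with uncountably many components and only finitely many dust components. Then $X$ is not strongly arcless.

If moreover every dust component is a point, in particular if there is none, then some sequence of components converges in $C(X)$ to a nondegenerate Peano continuum.
\end{theorem}

In Hata's argument the sets $f(X)$, $f\in\F^n$, form a finite cover by small continua. Here a component may need uncountably many images of components to cover it. We count separated families of continua to show that, at each scale, some continuum needs only boundedly many.

Throughout this section $X$ is as in the theorem. Fix a compatible metric and a family $\F$ of $k$ weak contractions whose images cover $X$. Fix positive numbers $\delta_n\to0$ with $\diam f(X)\le\delta_n$ for $f\in\F^n$.

\begin{definition}
A closed family $\cC\subset C(X)$ is \emph{self-covering} if for every $L\in\cC$ and $x\in L$ there are $f\in\F$ and $K\in\cC$ such that
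\begin{equation}\label{cov}
x\in f(K)\subset L .
\end{equation}
\end{definition}

By iteration, the same then holds with $\F^n$ in place of $\F$. Condition (\ref{cov}) is closed in $(x,K,L)$. Hence, by compactness, the intersection of a chain of self-covering families is self-covering.

Let $\cC_0$ consist of those $L\in C(X)$ whose every neighborhood in $C(X)$ contains uncountably many components of $X$. This family is closed and contains all but countably many components. Its one-point members are the dust points.

\begin{lemma}\label{Lzero}
The family $\cC_0$ is self-covering.
\end{lemma}

\begin{proof}
Call a component \emph{good} if it contains no set $f(K)$, where $f\in\F$ and $K$ is a component outside $\cC_0$. All but countably many components are good. A point $x$ of a good component $L$ belongs to $f(K)$ for some $f\in\F$ and some component $K$. Then (\ref{cov}) holds and $K\in\cC_0$. Every member of $\cC_0$ is a limit of good components, so it remains to pass to the limit in (\ref{cov}).
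\end{proof}

For $\cA\subset C(X)$ let $\sep(\cA,\e)$ be the largest size of a subfamily of $\cA$ in which $\dist(K,L)>\e$ for all $K\ne L$. This number is finite, and it is subadditive in $\cA$. Write $\cA\preceq\cB$ if there is a constant $c$ with $\sep(\cA,\e)\le c\cdot\sep(\cB,\e)$ for all $\e>0$.

For a self-covering family $\cC$ and a nonempty $\cB\subset\cC$ put
$$\cC^{\cB}=\{L\in\cC\colon\text{no neighborhood $\cU$ of $L$ in $\cC$ satisfies }\cU\preceq\cB\}.$$
This closed family will play the role that the Cantor--Bendixson derivative has in \cite{N}. Every compact subset of $\cC\setminus\cC^{\cB}$ has an open neighborhood $\cV$ in $\cC$ with $\cV\preceq\cB$.

\begin{lemma}\label{Lder}
The family $\cC^{\cB}$ is self-covering.
\end{lemma}

\begin{proof}
Let $x\in L\in\cC$, and consider the compact set of those $K\in\cC$ that satisfy (\ref{cov}) for some $f\in\F$. Suppose that it misses $\cC^{\cB}$. Then it has an open neighborhood $\cV\preceq\cB$ in $\cC$. We show that $L\notin\cC^{\cB}$.

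There is a neighborhood $\cU$ of $L$ in $\cC$ each member of which contains a set $f(K)$ with $f\in\F$ and $K\in\cV$. Otherwise take members $L_i\to L$ containing no such set, and points $x_i\in L_i$ tending to $x$. Then $x_i\in f_i(K_i)\subset L_i$ with $f_i\in\F$ and $K_i\in\cC\setminus\cV$. A subsequential limit gives (\ref{cov}) with $K\notin\cV$, which is impossible.

The maps of $\F$ do not increase distances, so $\sep(\cU,\e)\le k\cdot\sep(\cV,\e)$. Thus $\cU\preceq\cB$.
\end{proof}

\begin{lemma}\label{Lcount}
Suppose that all members of $\cB$ have diameter at least $\eta>0$, and put $Y=\bigcup\cC^{\cB}$. If no set $f(Y)$, $f\in\bigcup_{n\ge1}\F^n$, contains a nondegenerate continuum, then some member of $\cC$ is a nondegenerate Peano continuum.
\end{lemma}

\begin{proof}
We consider only those $n\ge1$ for which $\delta_n<\eta$. The compact set $\bigcup_{f\in\F^n}f(Y)$ is zero-dimensional or empty. So it lies in a set $O_n$ which is a finite union of disjoint open sets of diameter at most $\delta_n$. The family
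$$\cD_n=\{K\in\cC\colon f(K)\not\subset O_n\text{ for some }f\in\F^n\}$$
is compact and misses $\cC^{\cB}$. Hence there is $c_n>0$ with $\sep(\cD_n,\e)\le c_n\sep(\cB,\e)$ for all $\e$. Put $M_n=2^nk^nc_n$.

Fix $\e>0$, and choose $\cS\subset\cB$ consisting of $\sep(\cB,\e)$ continua that are pairwise more than $\e$ apart. For $L\in\cS$ let $E_n(L)$ be a maximal subset of $L\setminus O_n$ with the following property: if $x\ne y$ are in $E_n(L)$, and $A\ni x$, $B\ni y$ are subcontinua of $L$ of diameter at most $\delta_n$, then $\dist(A,B)>\e$.

For each pair $(L,x)$ with $L\in\cS$ and $x\in E_n(L)$, choose $f\in\F^n$ and $K\in\cC$ satisfying (\ref{cov}). Then $K\in\cD_n$. The continua $f(K)$ chosen for different pairs are more than $\e$ apart. So are, therefore, the continua $K$ chosen together with the same $f$. It follows that
$$\sum_{L\in\cS}|E_n(L)|\le k^n\sep(\cD_n,\e)\le 2^{-n}M_n|\cS| .$$
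Dividing by $M_n$ and summing over $n$, we find a single $L_\e\in\cS$ such that
$$|E_n(L_\e)|\le M_n\quad\text{for all }n .$$

Let $z\in L_\e$. Since $\diam L_\e>\delta_n$, boundary bumping gives a subcontinuum of $L_\e$ of diameter at most $\delta_n$ joining $z$ to a point $z'\notin O_n$. By maximality, there are $x\in E_n(L_\e)$ and subcontinua $A\ni x$, $B\ni z'$ of $L_\e$, of diameter at most $\delta_n$, with $\dist(A,B)\le\e$. Thus $z$ and $x$ lie in an $\e$-connected subset of $L_\e$ of diameter at most $3\delta_n+\e$. Unite the subsets belonging to the same $x$ and take closures. This writes $L_\e$ as a union of at most $M_n$ compact $\e$-connected sets of diameter at most $6\delta_n+2\e$.

The numbers $M_n$ do not depend on $\e$. By a diagonal argument, we can let $\e\to0$ along a sequence for which $L_\e$ and all these sets converge. The limit $L\in\cC$ has diameter at least $\eta$. For each $n$ it is a finite union of continua of diameter at most $6\delta_n$, so it is a Peano continuum.
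\end{proof}

\begin{proof}[Proof of Theorem \ref{Tneg}]
If some member of $\cC_0$ is a nondegenerate Peano continuum, then both assertions hold. Assume that there is no such member.

Let $Z$ be the union of the dust components. Let $Z'$ be the union of the other components that meet $\bigcup_{f\in\F}f(Z)$. Both sets consist of finitely many components.

\begin{claim}\label{Cl}
If a self-covering family $\cC\subset\cC_0$ has a member not contained in $Z$, then it has a member contained in $Z'$.
\end{claim}

\begin{proof}
Suppose that $L_0\in\cC$ misses $Z$, and that the compact set $\bigcup\cC$ misses $Z'$. Let $U$ and $U'$ be the clopen sets of points joined by $\e$-chains to $Z$ and $Z'$, respectively. Take $\e$ so small that $U$ misses $L_0$ and $U'$ misses $\bigcup\cC$. Each $f\in\F$ preserves $\e$-chains, so $f(U)\subset U\cup U'$.

The family $\cA$ of members of $\cC$ disjoint from $U$ is closed and nonempty. If $L\in\cA$ and $f(K)\subset L$, then $K$ misses $U$, because $L$ misses $U\cup U'$. So $\cA$ is self-covering. It is compact and has no one-point members, so the diameters of its members are bounded away from zero. Since $\cA^{\cA}=\emptyset$, Lemma~\ref{Lcount} gives a nondegenerate Peano continuum in $\cA$. This contradicts our assumption.
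\end{proof}

By Lemma~\ref{Lzero} and Claim~\ref{Cl}, the family $\cC_0$ has a member in $Z'$. By compactness and Zorn's lemma, there is a minimal self-covering family $\cC\subset\cC_0$ with a member in $Z'$. That member is nondegenerate, because $Z'$ has no dust points. So for some $\eta>0$ the family
$$\cB=\{L\in\cC\colon\diam L>\eta\}$$
is nonempty. It is open in $\cC$, hence disjoint from $\cC^{\cB}$. By Lemma~\ref{Lder} and minimality, $\cC^{\cB}$ has no member in $Z'$. Claim~\ref{Cl} now shows that the set $Y=\bigcup\cC^{\cB}$ lies in $Z$.

By Lemma~\ref{Lcount}, some composition $f$ of maps from $\F$ is such that $f(Y)$ contains a nondegenerate continuum $H$. In particular $Z$ is infinite, so not all dust components are points. This proves the second assertion. Since $\cC^{\cB}$ is self-covering, for every $n$ we have
$$H\subset f(Y)\subset\bigcup_{g\in\F^n}f(g(Y))\subset\bigcup_{g\in\F^n}f(g(Z)).$$
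The last set is a finite union of continua of diameter at most $\delta_n$. So $H$ has property S in $X$, which proves the first assertion.
\end{proof}

\section{Spaces with infinitely many dust components}

\begin{theorem}\label{Tweak}
Every compactum with infinitely many dust components is a topological fractal.
\end{theorem}

As in \cite{DH}, our maps will factor through Cantor sets. However, we have no open Cantor set that reproduces itself. We use instead a sequence of clopen sets $R_0,R_1,\dots$, each covered by images of the next. These sets accumulate on a convergent sequence. A similar effect appears in \cite{N}, where blocks of increasing finite heights do not form an attractor when arranged as $\omega^\omega+1$, while $\omega^{\omega+1}+1$ is one.

Fix $\lambda\in(0,1)$. On sequences over a finite alphabet we use the ultrametric
$$\sigma(x,y)=\lambda^{\min\{i\in\N\colon x_i\ne y_i\}}.$$
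List the pairs $(n,j)$ with $0\le j\le n$ in the order
$$(0,0),\ (1,1),\ (1,0),\ (2,2),\ (2,1),\ (2,0),\ \dots$$
The pair $(n,j)$ has number $m=\frac{n(n+1)}2+n-j\ge 2n-1$. We use $m$ and $(n,j)$ interchangeably as subscripts. The predecessor of $(n,j)$ is $(n,j+1)$ if $j<n$, and $(n-1,0)$ if $j=n>0$.

Let $P\subset\{0,1\}^\N$ be the compact set consisting of the points
$$t_\infty=0^\infty,\qquad t_j=0^j10^\infty\ \ (j\in\N),\qquad s_m=s_{n,j}=0^j10^{n+1}10^\infty .$$
The points $s_m$ are isolated, and
\begin{equation}\label{iso}
\dist(s_m,P\setminus\{s_m\})\ge\lambda^{n+j+2}\ge\lambda^{m+3}.
\end{equation}

\begin{definition}
A \emph{staircase} in a compactum $X$ consists of
\begin{itemize}
\item disjoint clopen sets $V_j$, $j\in\N$;
\item points $y_j\in V_j$ converging to a point $y_\infty$;
\item disjoint nonempty clopen sets $R_m=R_{n,j}\subset V_j\setminus\{y_j\}$ such that $\max_{j\le n}\diam(R_{n,j}\cup\{y_j\})\to0$ as $n\to\infty$.
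\end{itemize}
\end{definition}

A staircase defines a continuous surjection $\tau\colon X\to P$. It equals $s_m$ on $R_m$, $t_j$ on the rest of $V_j$, and $t_\infty$ outside $\bigcup_jV_j$. Given continuous pseudometrics $\rho_m\le1$ on the sets $R_m$ and a number $0<\kappa\le\lambda^3$, put
$$\rho(x,y)=\begin{cases}\kappa\lambda^m\rho_m(x,y)&\text{if $x,y\in R_m$ for some $m$},\\ \sigma(\tau(x),\tau(y))&\text{otherwise.}\end{cases}$$
By (\ref{iso}), $\rho$ is a continuous pseudometric on $X$.

\begin{lemma}\label{Lstair}
Suppose that, for some $k$ and all $m$, the set $R_m$ is covered by the images of continuous maps $\ph_{m,1},\dots,\ph_{m,k}\colon R_{m+1}\to R_m$ which are $\lambda^2$-Lipschitz from $\rho_{m+1}$ to $\rho_m$. Then there are $2k$ continuous self-maps of $X$, $\lambda$-Lipschitz for $\rho$, whose images cover $\{y_j\colon j\le\infty\}\cup\bigcup_mR_m$. On each fiber of $\tau$, each of these maps is constant or equals some $\ph_{m,i}$.
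\end{lemma}

\begin{proof}
For $1\le i\le k$ we define two maps.
\begin{itemize}
\item The map $a_i$ equals $\ph_{m,i}$ on $R_{m+1}=R_{n,j}$ whenever $j<n$. It equals $y_{j+1}$ on the rest of $V_j$, and $y_\infty$ outside $\bigcup_jV_j$.
\item The map $b_i$ equals $\ph_{m,i}$ on $R_{m+1}=R_{n,n}$ for $n\ge1$. On the rest of $V_n$ it is constant, with value in $\ph_{m,i}(R_{n,n})$. Outside $\bigcup_{n\ge1}V_n$ it equals $y_0$.
\end{itemize}
Thus $a_i(R_{n,j})\subset R_{n,j+1}$ for $j<n$, and $b_i(V_n)\subset R_{n-1,0}$ for $n\ge1$. The convergence conditions in the definition of a staircase make these maps continuous. The $a_i$ cover all $R_{n,j}$ and $y_j$ with $j\ge1$, as well as $y_\infty$. The $b_i$ cover all $R_{n,0}$ and $y_0$. To check the Lipschitz bound, let $x,y\in X$.

\textbf{Case 1.} $\tau(x)=\tau(y)$. Only the maps $\ph_{m,i}$ need checking, and
$$\rho(\ph_{m,i}(x),\ph_{m,i}(y))\le\kappa\lambda^{m+2}\rho_{m+1}(x,y)=\lambda\rho(x,y).$$

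\textbf{Case 2.} $\tau(x)\ne\tau(y)$ and $x,y\in V_j$. Then $\rho(x,y)=\lambda^{n+j+2}$, where $n$ is least such that $R_{n,j}$ contains one of the points. Their images under $a_i$ lie in $\{y_{j+1}\}\cup\bigcup_{n'\ge n}R_{n',j+1}$, and not both in one set $R_{n',j+1}$. So they are at distance at most $\lambda^{n+j+3}$. Their images under $b_i$ coincide unless $n=j\ge1$. In that case both lie in $\ph_{m,i}(R_{m+1})$, where $R_{m+1}=R_{n,n}$. This set has $\rho$-diameter at most $\lambda^{m+5}$, while $\rho(x,y)\ge\lambda^{m+4}$ by (\ref{iso}).

\textbf{Case 3.} Some $V_j$ contains exactly one of the points. For the least such $j$ we have $\rho(x,y)=\lambda^j$. The images under $a_i$ are at distance $\lambda^{j+1}$. The images under $b_i$ are at distance $\lambda^{j+1}$ if $j\ge1$, and at most $\lambda^2$ if $j=0$.
\end{proof}

We now describe the Cantor sets through which the maps $\ph_{m,i}$ will factor. Fix a finite set $D\supset\{0,1\}$. For $I\subset\N$ let $\Omega_I$ be the set of sequences over the alphabet $D\times\{0,1\}$ whose letters have second coordinate $0$ at all places outside $I$. We regard $\{0,1\}^\N$ as a subset of $D^\N=\Omega_\emptyset$. For $I\subset J$ we have $\Omega_J=\Omega_I\times\{0,1\}^{J\setminus I}$, and the projection $\Omega_J\to\Omega_I$ is $1$-Lipschitz.

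Let $I_0\subset\N$ be infinite and coinfinite. Given a coinfinite set $I_m$, choose a coinfinite set $J_m\supset I_m$ with $J_m\setminus I_m$ infinite, and put
$$I_{m+1}=\{i\in\N\colon i+2\in J_m\}.$$
Let $k=4|D|^2$. By prefixing two letters, we cover $\Omega_{J_m}$ with the images of $k$ maps $e_{m,i}\colon\Omega_{I_{m+1}}\to\Omega_{J_m}$ (possibly repeated), each $\lambda^2$-Lipschitz. So Lemma~\ref{Lstair} applies whenever we have continuous surjections
\begin{equation}\label{up}
u_m\colon\Omega_{J_m}\to R_m,\qquad p_m\colon R_m\to\Omega_{I_m}
\end{equation}
which are $1$-Lipschitz with respect to $\sigma$ and $\rho_m$. We then take
$$\ph_{m,i}=u_m\circ e_{m,i}\circ p_{m+1}.$$

\begin{lemma}\label{Llift}
Let $I\subset J$ with $J\setminus I$ infinite, and let $q\colon Y\to\Omega_I$ be a continuous map on a compactum. Then there is a continuous surjection $u\colon\Omega_J\to Y$ such that $q\circ u$ is $1$-Lipschitz.
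\end{lemma}

\begin{proof}
Take a continuous surjection $h\colon\{0,1\}^{J\setminus I}\to Y$. The pairs $(q(h(z)),z)$ form a closed subset of $\Omega_J$. Let $r=(r_1,r_2)$ be a $1$-Lipschitz retraction onto it, given by Lemma~\ref{Lretr}. Then $u=h\circ r_2$ is onto and $q\circ u=r_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tweak}]
Distinct components are separated by clopen sets. So we can find disjoint clopen sets $V_j$, each containing a dust point $y_j$. Passing to a subsequence, we may assume that the points $y_j$ converge.

If $O$ is an open neighborhood of $y_j$, then $O\setminus\{y_j\}$ contains uncountably many components. Each of them lies in one of the countably many clopen subsets of $X$ contained in $O\setminus\{y_j\}$, so one of these sets has uncountably many components. We can therefore choose, inductively, a staircase in which every $R_m$ has uncountably many components.

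Take continuous surjections $p_m\colon R_m\to\Omega_{I_m}$. Put $\kappa=\lambda^3$ and $\rho_m(x,y)=\sigma(p_m(x),p_m(y))$. Lemma~\ref{Llift} provides the maps $u_m$ in (\ref{up}), and Lemma~\ref{Lstair} provides $2k$ self-maps of $X$ covering $\bigcup_mR_m$.

The rest of $X$ is the union of the five compacta
$$W_l=\tau^{-1}(t_l)\quad(l<4),\qquad W_4=\tau^{-1}(\{t_j\colon 4\le j\le\infty\}).$$
For each $l\le4$ there is a continuous surjection $w_l\colon\Omega_{I_0}\to W_l$ which is $\lambda^4$-Lipschitz from $\sigma$ to $\rho$. For $l<4$ any continuous surjection will do. For $l=4$ apply Lemma~\ref{Llift} with $I=\emptyset$ and $J=I_0$, where $q(x)$ is $\tau(x)$ with its first four zeros deleted.

Let $c_l$ equal $w_l\circ p_0$ on $R_0$, and let it be constant outside $R_0$, with value in $W_l$. On $R_0$ this map is $\lambda$-Lipschitz for $\rho$. Its image has $\rho$-diameter at most $\lambda^4$, and $R_0$ is at $\rho$-distance at least $\lambda^3$ from its complement. So $c_l$ is $\lambda$-Lipschitz on $X$.

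Let $\F$ consist of all $2k+5$ maps. Their images cover $X$. By construction, $\rho(x,y)=0$ implies $f(x)=f(y)$ for $f\in\F$. Let $d$ be a compatible metric and let $\e>0$. By compactness there is $\delta>0$ such that $\rho(x,y)<\delta$ implies $d(f(x),f(y))<\e$ for all $f\in\F$. The image of a map from $\F^n$ has $\rho$-diameter at most $\lambda^n$. So, once $\lambda^n<\delta$, the image of each map from $\F^{n+1}$ has $d$-diameter at most $\e$. This is (\ref{contr}).
\end{proof}

\section{Spaces with uncountably many point components}

\begin{theorem}\label{Tstrict}
Every nowhere dense compact set $X\subset\R^N$ with uncountably many point components is homeomorphic to the attractor of a system of contractions of $\R^N$.

Consequently, a compactum $X$ with uncountably many point components is a topological IFS-attractor if and only if $\dim X<\infty$. In that case it is homeomorphic to an attractor in $\R^{2\dim X+1}$.
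\end{theorem}

We shall make the pseudometrics $\rho_m$ of the previous section into metrics. Let $S\subset[0,1]^N$ be the set of points that have a ternary expansion without the digit $(1,\dots,1)$. The next lemma goes back to Sierpi\'nski and Menger. We recall the argument.

\begin{lemma}\label{Lcarpet}
Every nowhere dense compact set $X\subset[0,1]^N$ embeds in $S$.
\end{lemma}

\begin{proof}
On each axis we construct successive partitions of $[0,1]$ into $3^i$ intervals. To pass to the next partition, choose a closed interval within the middle third of each current interval. Since $X$ is nowhere dense, after finitely many shrinkings every product of $N$ chosen intervals, one from each axis, misses $X$. Cut at the endpoints of the chosen intervals. The meshes are at most $(2/3)^i$, so on each axis an increasing homeomorphism carries these partitions to the ternary ones. The product of these homeomorphisms carries $X$ into $S$.
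\end{proof}

From now on we assume that $X\subset S$. Choose $l$ with $2(3^N-1)^l\le(3^l/2)^N$, and take $\lambda=3^{-l}$ and $|D|=(3^N-1)^l$. This has two consequences.

First, $S$ is a Lipschitz image of $D^\N$. By Lemma~\ref{Lretr}, every compactum contained in $S$ is a Lipschitz image of $D^\N$, and hence of any cylinder in any $\Omega_J$. (A \emph{cylinder} consists of all sequences with a given initial segment.)

Second, $[0,1]^N$ contains $2|D|$ disjoint closed cubes of side $\lambda$. The corresponding self-similar set is a $\Lambda$-bi-Lipschitz copy of $\Omega_\N$ in $\R^N$, for some $\Lambda\ge1$.

Call a clopen subset of $X$ \emph{large} if it contains uncountably many point components. All but countably many point components are condensation points of the set of point components. Each such point has a base of large neighborhoods. Hence a large set $U$ has the following properties.
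\begin{enumerate}[(A)]
\item\label{A} It contains any finite number of disjoint large sets of arbitrarily small diameter.
\item\label{B} It is the disjoint union of a point and a sequence of large sets converging to that point.
\end{enumerate}
For (\ref{B}), take a decreasing base $U=U_0\supset U_1\supset\cdots$ of large neighborhoods of such a point, and thin it out so that every $U_i\setminus U_{i+1}$ is large.

\begin{lemma}\label{Lmetric}
Let $R$ be large, and let $I\subset J$ with $J\setminus I$ infinite. Then $R$ has a compatible metric, bounded by $1$, for which there are $1$-Lipschitz surjections $u\colon\Omega_J\to R$ and $p\colon R\to\Omega_I$ and a $2\Lambda$-bi-Lipschitz embedding of $R$ into $\R^N$.
\end{lemma}

\begin{proof}
Let $T$ be the tree of finite initial segments of members of $\Omega_I$. Put $U_\emptyset=R$. Given a large set $U_v$, use (\ref{A}) to choose disjoint large sets $U_w\subset U_v$ of diameter at most $2^{-|w|}$, one for each immediate successor $w$ of $v$ in $T$. Choose them so that the clopen set $Y_v=U_v\setminus\bigcup_wU_w$ is nonempty. Every point of $R$ either lies in exactly one $Y_v$, or is the unique point of $\bigcap_nU_{x|n}$ for exactly one $x\in\Omega_I$.

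Choose distinct numbers $n_v\in J\setminus I$ with $n_v\ge|v|$. Let $Z_v\subset\Omega_J$ be the cylinder of sequences that begin with $v$, continue with letters $(0,0)$, and have the letter $(0,1)$ at place $n_v$. For these sequences, $n_v$ is the first place outside $I$ with second coordinate $1$. So the cylinders $Z_v$ are disjoint from each other and from $\Omega_I$. Choose $a_v\in Z_v$. Since $Z_v$ lies within $\lambda^{|v|}$ of $\Omega_I$, the sets
$$G=\Omega_I\cup\bigcup_{v\in T}Z_v\qquad\text{and}\qquad G_0=\Omega_I\cup\{a_v\colon v\in T\}$$
are closed. The points $a_v$ are isolated in $G_0$.

Multiply the Euclidean metric of each $Y_v$ by a constant so small that $Y_v$ is a $1$-Lipschitz image of $Z_v$ and satisfies the diameter condition of Lemma~\ref{Lblow} at $a_v\in G_0$. Let $R'$ be the resulting blow-up of $G_0$. It has diameter at most $1$ and a $2\Lambda$-bi-Lipschitz embedding into $\R^N$.

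The natural bijection $R\to R'$ is continuous on each clopen set $Y_v$. It is also continuous at the other points, because it maps $U_v$ to points whose positions begin with $v$. So it is a homeomorphism, and we identify $R$ with $R'$.

Let $p$ be the position map followed by the projection $\Omega_J\to\Omega_I$. Next, map $G$ onto $R'$ by the identity on $\Omega_I$ and by the $1$-Lipschitz surjections $Z_v\to Y_v$. This map is $1$-Lipschitz, since $\sigma(x,y)=\sigma(a_v,y)$ whenever $x\in Z_v$ and $y\notin Z_v$. Let $u$ be its composition with a $1$-Lipschitz retraction $\Omega_J\to G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tstrict}]
By (\ref{B}), split $X$ into a point $y_\infty$ and large sets $V_j$ converging to it. Then split each $V_j$ into a point $y_j$ and large sets $R_{n,j}$, $n\ge j$, converging to $y_j$. This is a staircase with
$$X=\{y_j\colon j\le\infty\}\cup\bigcup_mR_m .$$
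Lemma~\ref{Lmetric} gives metrics $\rho_m$ and maps as in (\ref{up}). Take $\kappa=\lambda^3/(16\Lambda^2)$. Now $\rho$ is a continuous metric on the compactum $X$, so it is compatible. By Lemma~\ref{Lstair}, $(X,\rho)$ is an IFS-attractor. It is also a blow-up of $P$, and by (\ref{iso}) and Lemma~\ref{Lblow} it has a $4\Lambda$-bi-Lipschitz embedding into $\R^N$. The first assertion follows from the remark after Lemma~\ref{Lblow}.

For the second, an IFS-attractor has finite Hausdorff dimension, hence finite covering dimension. Conversely, an $n$-dimensional compactum embeds in $\R^{2n+1}$ by the Menger--N\"obeling theorem \cite{E}, and its image is nowhere dense because $n<2n+1$.
\end{proof}

\section{Spaces with few point components}

The next two examples show that, for strict contractions, the hypothesis of Theorem~\ref{Tweak} is not sufficient even in dimension one, and the hypothesis of Theorem~\ref{Tstrict} is not necessary even for hereditarily indecomposable spaces.

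\begin{theorem}\label{Tcook}
There is a one-dimensional compactum with infinitely many one-point dust components which is not a topological IFS-attractor.
\end{theorem}

\begin{proof}
By \cite{Cook} there is a one-dimensional continuum $Y$ whose only continuous self-maps are the identity and the constants. Let $X$ be a blow-up of $P$ in which each $s_m$ is replaced by a copy $R_m$ of $\Delta\times Y$. The points $t_j$ are dust components.

Suppose that $X$ is the attractor of a family $\F$ of contractions for some compatible metric. Let $Q$ be the set of components and let $\pi\colon X\to Q$ be the natural map. Define the distance of $q,q'\in Q$ as the infimum of $\sum_i\dist(q_{i-1},q_i)$ over finite sequences of components from $q$ to $q'$. For a sequence that leaves a clopen set $U$, this sum is at least $\dist(U,X\setminus U)$. So we get a metric on $Q$. The map $\pi$ is $1$-Lipschitz, hence $Q$ is compact and its Hausdorff dimension $h=\dim_HQ$ is finite.

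Fix $m$. The components of $R_m$ have diameter at least some $\eta>0$. Choose $n$ with $\diam f(X)<\eta$ for all $f\in\F^n$. By the choice of $Y$, such an $f$ is constant on each component of the clopen set $U=f^{-1}(R_m)$. So $f=g\circ\pi$ on $U$. The map $g$ is locally Lipschitz on $\pi(U)$, because short sequences starting in $U$ stay in $U$. It follows that $\dim_HR_m\le h$.

For $t\ge0$, Eilenberg's inequality \cite[2.10.25]{F} for Hausdorff measures gives
$$\eta\,\mathcal H^t(\pi(R_m))\le\int^*_{\pi(R_m)}\mathcal H^1(\pi^{-1}(q))\,d\mathcal H^t(q)\le c_t\,\mathcal H^{t+1}(R_m).$$
Hence $\dim_H\pi(R_m)\le h-1$ for every $m$. The sets $\pi(R_m)$ cover all but countably many points of $Q$. So $h\le h-1$, a contradiction.
\end{proof}

\begin{theorem}\label{Tpseudo}
There is a system of contractions of a Euclidean space such that every component of its attractor is a pseudo-arc.
\end{theorem}

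\begin{proof}
Let $\lambda=\frac13$ and $\mu=\lambda^2$. Let $Y\subset\R^2$ be a pseudo-arc containing $0$, and put $\Sigma=\{t_j\colon j\le\infty\}$. Let $H_\emptyset\subset\R^3$ be a bi-Lipschitz copy of $\Sigma\times Y$ of diameter at most $1$.

Choose $k$ such that every compactum $H\subset\R^3$ of diameter at most $r$ is a union of $k$ compacta of diameter at most $\mu^2r/3$. Suppose that $H$ has no point components. Enlarge each of the $k$ sets by all subcontinua of $H$ of diameter at most $\mu^2r/3$ that meet it. The enlarged sets are compact and have diameter at most $\mu^2r$. By boundary bumping they have no point components.

Let $A=\{1,\dots,k\}$. By induction on $m$ we obtain compacta $H_v$, $v\in A^m$, of diameter at most $\mu^{2m}$ and without point components, such that
$$H_\emptyset=\bigcup_{i\in A}H_i,\qquad H_{ew}=\bigcup_{i\in A}H_{wei}\quad(e\in A,\ w\in A^{m-1},\ m\ge1).$$
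Note that the first letter moves to the end. Every nondegenerate subcontinuum of a pseudo-arc is a pseudo-arc \cite{Moise}, so all components of all $H_v$ are pseudo-arcs.

Give $A^m$ the metric $\sigma^2$. These spaces and $P$ have $\Lambda$-bi-Lipschitz embeddings into $\R^N$, for some $\Lambda$ and $N\ge3$ independent of $m$. Let $R_m$ be the blow-up of $A^m$ in which $v$ is replaced by $H_v$, with distances multiplied by $\mu^{-m}/(4\Lambda^2)$. In particular, $R_0$ is a scaled copy of $H_\emptyset$.

For $m\ge1$ and $e,i\in A$ define a map $R_{m+1}\to R_m$ as follows. For each $w\in A^{m-1}$, it includes the piece $H_{wei}$ in the piece $H_{ew}$, and it sends the other pieces $H_{we'i'}$ to one point of the image of $H_{wei}$. On a single piece, and between pieces with different $w$, this map multiplies distances by at most $\mu$. Different pieces with the same $w$ are at least $\mu^m$ apart, and their images lie in a set of diameter at most $\mu^{m+2}$. So these $k^2$ maps are $\mu$-Lipschitz, and their images cover $R_m$. In the same way the inclusions $H_i\subset H_\emptyset$ give $k$ maps $R_1\to R_0$.

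Let $X_0$ be the blow-up of $P$ in which $s_m$ is replaced by $R_m$, with distances multiplied by $\lambda^{m+3}/(16\Lambda^2)$. It has a staircase with $y_j=t_j$. By Lemmas~\ref{Lstair} and~\ref{Lblow}, $X_0$ is the attractor of a family $\F$ of contractions and has a bi-Lipschitz embedding into $\R^N$. Its only point components are the points of $\Sigma$. Put
$$X=(X_0\times\{0\})\cup(\Sigma\times Y)\subset X_0\times\R^2 .$$
All components of $X$ are pseudo-arcs.

Let $\pi\colon X\to X_0$ be the projection. Since $R_0$ is a clopen bi-Lipschitz copy of $\Sigma\times Y$, there is a Lipschitz surjection $\psi\colon X_0\to\Sigma\times Y$. For large $n$ the maps $(f\circ\pi,0)$ and $\psi\circ f\circ\pi$, where $f\in\F^n$, are contractions whose images cover $X$. As $X$ has a bi-Lipschitz embedding into $\R^{N+2}$, the theorem follows.
\end{proof}

By Theorem~\ref{Tneg}, an attractor with uncountably many components, all of them pseudo-arcs, must have arbitrarily small components. More generally, Theorems~\ref{Tneg} and~\ref{Tweak} give the classifications announced in the introduction.

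\begin{corollary}\label{Cmain}
Let $X$ be a compactum with uncountably many components. Assume that one of the following holds:
\begin{enumerate}[(i)]
\item $X$ is strongly arcless, for instance hereditarily unicoherent and without arcs;
\item the components form a closed subset of $C(X)$, and none of them is a nondegenerate Peano continuum.
\end{enumerate}
Then $X$ is a topological fractal if and only if it has infinitely many dust components.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{Tweak}. In case (i), necessity is the first assertion of Theorem~\ref{Tneg}. In case (ii), every dust point is a limit of components and hence a point component, so the second assertion applies.
\end{proof}

\begin{corollary}
A hereditarily indecomposable compactum is a topological fractal if and only if it is finite, or countable of successor Cantor--Bendixson height, or has infinitely many dust components.
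\end{corollary}

\begin{proof}
In view of Corollary~\ref{Cmain} and \cite{N}, it suffices to show that a hereditarily indecomposable topological fractal with countably many components is countable. Suppose it has a nondegenerate component $L$. For large $n$, the continuum $L$ is a countable union of proper subcontinua $f(K)$, where $f\in\F^n$ and $K$ is a component. Proper subcontinua of an indecomposable continuum are nowhere dense in it \cite{Nad}. This contradicts Baire's theorem.
\end{proof}

\begin{corollary}
Let $Y$ be a compactum.
\begin{enumerate}[(i)]
\item If $Y$ contains no arc, then $\Delta\times Y$ is a topological fractal if and only if $Y$ has components of arbitrarily small diameter.
\item If $Y$ is connected and $\Delta\times Y$ is a topological fractal, then $Y$ is locally connected.
\end{enumerate}
\end{corollary}

\begin{proof}
If $Y$ has arbitrarily small components, then a sequence of them converges to a point $y$. All points of $\Delta\times\{y\}$ are then dust points, and Theorem~\ref{Tweak} applies. Otherwise $\Delta\times Y$ has no dust points. If it is a topological fractal, then by Theorem~\ref{Tneg} some limit of its components is a nondegenerate Peano continuum. So $Y$ contains an arc, and if $Y$ is connected, then this limit is a copy of $Y$.
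\end{proof}

For example, the product of $\Delta$ and a pseudo-arc is not a topological fractal. By Theorem~\ref{Tweak}, a space made of shrinking clopen copies of this product, accumulating on an infinite convergent sequence, is one.

\end{document}
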